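\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}
\newtheorem{Main}{Main Theorem}
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cohomology modules of rank 2 bundles]{Indecomposability of the cohomology module of rank 2 bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first cohomology module of a nonsplit rank 2 vector bundle on $\PP$ is indecomposable, in any characteristic. More generally, if the first cohomology module of a rank 2 reflexive sheaf on $\PP$ is a direct sum of $s$ nonzero modules, then $c_3\ge 2s(s-1)$. We also show that no such restriction applies to submodules or to quotients. In characteristic zero, every graded module of finite length occurs, up to shifts, both as a submodule and as a quotient of the first cohomology module of a stable rank 2 bundle.

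\noindent{\bf 2020 MSC:} 14J60, 14H50, 13D07

\noindent{\bf Keywords:} Rank 2 bundles, Rao modules, Subcanonical curves, Monads
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

It follows from the work of Horrocks \cite{Ho} that every graded module of finite length over $R=\kk[x_0,\dots,x_3]$ is the first cohomology module
$$H^1_*(E)=\bigoplus_{t\in\mathbb Z}H^1(E(t))$$
of a vector bundle $E$ on $\PP$, and one may take $E$ of rank 3. Rao \cite{Rao79} proved that, up to a shift, every such module is also the module $H^1_*(\cI_C)$ of a smooth space curve $C$. Much less is understood about the modules of rank 2 bundles or, equivalently, of subcanonical curves.

Rao showed in \cite{Rao84} that, if the module of a nonsplit rank 2 bundle has $g$ minimal generators, then it has $2g+2$ minimal relations. Decker \cite{De} characterized these modules by the existence of a self-duality which completes a minimal presentation to a monad. Neither result says whether the module can be a nontrivial direct sum. Since a nonzero module of finite length has at least three more relations than generators, Rao's count excludes this only for $g\le3$. Two special kinds of decomposition have been ruled out. Ellia and Fiorentini \cite{EF} proved that a nonzero module of a rank 2 bundle which is annihilated by all linear forms comes from a twisted null correlation bundle, so that it has length one. Buraggina \cite{Bu} proved that the module is always connected; in particular, the degrees in which it is nonzero form an interval. As far as we know, the question of indecomposability in general has remained open.

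Our first main result answers this question. It takes the form of an inequality for reflexive sheaves.

\begin{Main}\label{MT1}
Let $F$ be a rank 2 reflexive sheaf on $\PP$ over an algebraically closed field of any characteristic. If $H^1_*(F)$ is a direct sum of $s$ nonzero graded $R$-modules, then
$$c_3(F)\ge 2s(s-1).$$
In particular, $H^1_*(E)$ is an indecomposable graded module for every nonsplit rank 2 vector bundle $E$ on $\PP$.
\end{Main}

Connectedness and the length one statement above follow at once, see Corollary \ref{cor bundles}. We also get a bound for the number of summands of the Rao module of a space curve, see Corollary \ref{cor curves}.

Thus no nonzero module is a proper direct summand of the module of a rank 2 bundle. Our second main result shows that submodules and quotients behave in the opposite way.

\begin{Main}\label{MT2}
Assume that the characteristic is zero. Let $M$ be a graded $R$-module of finite length, and let $e\in\{0,-1\}$. Then there exist a stable rank 2 vector bundle $E$ on $\PP$ with $c_1(E)=e$ and integers $i,j$ such that $M(i)$ is a submodule of $H^1_*(E)$ and $M(j)$ is a quotient of $H^1_*(E)$.
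\end{Main}

The proof of Main Theorem \ref{MT1} uses the fact that the exterior square of a rank 2 bundle has no intermediate cohomology. Exterior powers of monads and resolutions are a classical tool for bundles of small rank, see for instance Mohan Kumar, Peterson and Rao \cite{KPR}. The use of the nonvanishing of $\Tor$ to study tensor products goes back to Auslander \cite{Au}, and it was applied to bundles on projective space by Huneke and Wiegand \cite{HW}. The point here is that any two complementary summands $M_1$, $M_2$ of $H^1_*(F)$ force $\Tor_1^R(M_1,M_2)$ to appear as a subquotient of $H^1_*(\wedge^2F)$.

The paper is organized as follows. In Section \ref{syz} we resolve a reflexive sheaf by syzygy bundles, and we relate the cohomology of a tensor product of two such bundles to $\Tor_1$. In Section \ref{square} we take the exterior square of the resolution and prove Main Theorem \ref{MT1}. In Section \ref{double} we use Ferrand's doubling of curves \cite{Fe} to construct rank 2 bundles with a prescribed submodule and quotient. In Section \ref{monads} we replace these bundles by stable ones, using monads whose middle term is a symplectic bundle of rank 4, and prove Main Theorem \ref{MT2}.

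\medskip
{\bf Notation and Conventions.}
\begin{itemize}
\item The ground field $\kk$ is algebraically closed. Its characteristic is arbitrary in Sections \ref{syz} and \ref{square}, and zero in Sections \ref{double} and \ref{monads}.
\item $R=\kk[x_0,\dots,x_3]$, $\PP=\mathrm{Proj}\,R$ and $\cO=\cO_{\PP}$. All modules, submodules and direct sum decompositions are graded, and $M(i)_t=M_{i+t}$.
\item $H^i_*(F)=\bigoplus_t H^i(\PP,F(t))$ for a coherent sheaf $F$.
\item A bundle is \emph{split} if it is a direct sum of line bundles. By Horrocks' criterion \cite{Ho}, a bundle $A$ on $\PP$ is split if and only if $H^1_*(A)=H^2_*(A)=0$.
\item A reflexive sheaf $F$ on $\PP$ has homological dimension at most 1 and is locally free outside a finite set, and $H^1_*(F)$ has finite length \cite[Sections 1 and 2]{Ha80}.
\item A rank 2 bundle $E$ with $c_1(E)\in\{0,-1\}$ is stable if and only if $H^0(E)=0$.
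\item Curves need not be connected. The \emph{Rao module} of a curve $C$ is $H^1_*(\cI_C)$.
\end{itemize}

\section{Syzygy bundles and their tensor products}\label{syz}

Let $M$ be an $R$-module of finite length and let $P_1\to P_0\to M\to0$ be a finite free presentation, not necessarily minimal. Sheafifying it, we get an exact sequence of vector bundles
\begin{equation}\label{def K}
0\to K\to B\xrightarrow{\beta}B'\to0,
\end{equation}
where $B$ and $B'$ are split, $H^0_*(B)=P_1$ and $H^0_*(B')=P_0$. We call $K$ a \emph{syzygy bundle} of $M$. From \eqref{def K} we have
\begin{equation}\label{coh K}
H^0_*(K)=\ker(P_1\to P_0),\qquad H^1_*(K)=M,\qquad H^2_*(K)=0.
\end{equation}
The direct sum of $K$ and a split bundle is again a syzygy bundle of $M$, because we may add to $P_1$ a free summand which maps to zero.

The first lemma is a standard part of Horrocks' theory. We prove it in the form in which it will be used.

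\begin{Lem}\label{resolution}
Let $F$ be a reflexive sheaf on $\PP$ with $H^1_*(F)=M_1\oplus\dots\oplus M_s$, where $s\ge1$. Then there is an exact sequence
\begin{equation}\label{AKF}
0\to A\to K\to F\to0,\qquad K=K_1\oplus\dots\oplus K_s,
\end{equation}
in which $K_i$ is a syzygy bundle of $M_i$ and $A$ is a split bundle.
\end{Lem}

\begin{proof}
Choose a free presentation of each $M_i$, and let $P_1\to P_0\to H^1_*(F)\to0$ be their direct sum. The bundle $K$ in \eqref{def K} is then a direct sum of syzygy bundles $K_i$ of the modules $M_i$. The surjection $P_0\to H^1_*(F)$ is an element of $\Ext^1(B',F)$, so it is the connecting homomorphism of an extension
$$0\to F\to G\to B'\to0.$$
The image of $H^0_*(G)$ in $P_0$ equals the image of $P_1$. Hence $\beta$ lifts to a morphism $B\to G$, which restricts to a morphism $K\to F$. By the naturality of connecting homomorphisms, the latter induces an isomorphism on $H^1_*$.

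Adding a split bundle to $K_s$, we may also assume that $H^0_*(K)\to H^0_*(F)$ is surjective. Then $K\to F$ is surjective, and its kernel $A$ is locally free because $F$ has homological dimension at most 1. The cohomology sequence and \eqref{coh K} give $H^1_*(A)=H^2_*(A)=0$, so $A$ is split.
\end{proof}

\begin{Lem}\label{tensor}
Let $K_1$ and $K_2$ be syzygy bundles of modules $M_1$ and $M_2$ of finite length. Then the cokernel of the product map
$$\big(H^0_*(K_1)\otimes_R H^1_*(K_2)\big)\oplus\big(H^1_*(K_1)\otimes_R H^0_*(K_2)\big)\to H^1_*(K_1\otimes K_2)$$
is isomorphic to $\Tor_1^R(M_1,M_2)$.
\end{Lem}

\begin{proof}
For $i=1,2$, extend the presentation defining $K_i$ to a free resolution $P^{(i)}_\bullet$ of $M_i$, and write $K_i=\ker(B_i\to B_i')$ as in \eqref{def K}. The tensor product of the two complexes $B_i\to B'_i$ gives an exact sequence of bundles
\begin{equation}\label{tensor res}
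0\to K_1\otimes K_2\to B_1\otimes B_2\to(B_1\otimes B'_2)\oplus(B'_1\otimes B_2)\to B'_1\otimes B'_2\to0.
\end{equation}
Since $H^1_*(B_1\otimes B_2)=0$, it identifies $H^1_*(K_1\otimes K_2)$ with
\begin{equation}\label{H1 tensor}
Z_1\big/\partial\big(P_1^{(1)}\otimes P_1^{(2)}\big),
\end{equation}
where $Z_1$ is the module of 1-cycles of the complex $P^{(1)}_\bullet\otimes_R P^{(2)}_\bullet$ and $\partial$ is its differential.

By \eqref{coh K}, the image of $P_2^{(i)}$ in $P_1^{(i)}$ is $H^0_*(K_i)$. Therefore $\Tor_1^R(M_1,M_2)$ is the quotient of \eqref{H1 tensor} by the images of $H^0_*(K_1)\otimes P_0^{(2)}$ and $P_0^{(1)}\otimes H^0_*(K_2)$.

A section $\sigma\in H^0(K_1(d))$ defines a morphism from the sequence \eqref{def K} for $K_2$, twisted by $\cO(-d)$, to the sequence \eqref{tensor res}. Hence, for $v\in P_0^{(2)}$, the class of $\sigma\otimes v$ in \eqref{H1 tensor} is the product of $\sigma$ with the class of $v$ in $H^1_*(K_2)$. The same holds, up to sign, with the two factors exchanged. As $P_0^{(i)}\to H^1_*(K_i)$ is surjective, the lemma follows.
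\end{proof}

We will also need a lower bound for the size of this cokernel.

\begin{Lem}\label{four}
Let $M_1$ and $M_2$ be nonzero $R$-modules of finite length, and let $\ell$ be a nonzero linear form. Then $\Tor_1^R(M_1,M_2)$ needs at least four generators as a $\kk[\ell]$-module.
\end{Lem}

\begin{proof}
Make $Q=M_1\otimes_\kk M_2$ a module over $S=\kk[y_0,\dots,y_3,u]$ by letting $y_j$ act as $x_j\otimes1-1\otimes x_j$ and $u$ as $\ell\otimes1$. It is a nonzero graded $S$-module of finite length. By reduction to the diagonal, $\Tor_i^R(M_1,M_2)$ is the $i$-th Koszul homology of $y_0,\dots,y_3$ on $Q$. Thus
$$\Tor_i^R(M_1,M_2)\simeq\Tor_i^S(Q,\kk[u]),\qquad \kk[u]=S/(y_0,\dots,y_3),$$
and the action of $\ell$ on the left corresponds to that of $u$ on the right. Let $\mu_i$ be the minimal number of generators of this $\kk[u]$-module.

Let $L_\bullet$ be the minimal free resolution of $Q$ over $S$, and put $b_i=\rk L_i$. The complex $L_\bullet\otimes_S\kk[u]$ is a minimal complex of graded free $\kk[u]$-modules with homology of finite length. It is therefore a direct sum of shifted copies of the complexes $\kk[u]\xrightarrow{u^n}\kk[u]$ with $n\ge1$. Each summand placed in homological degrees $i+1$ and $i$ contributes one generator to the $i$-th homology. Consequently $b_0=\mu_0$ and $b_1=\mu_0+\mu_1$.

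The ideal of $b_0\times b_0$ minors of $L_1\to L_0$ defines the support of $Q$, so it has height 5. On the other hand, the height of a proper ideal of maximal minors is at most $b_1-b_0+1$, see \cite[Theorem 13.10]{Ma}. Hence $\mu_1=b_1-b_0\ge4$.
\end{proof}

\section{Exterior square and direct summands of $H^1_*(F)$}\label{square}

For a vector bundle $A$, denote by $D^2A$ the kernel of $A\otimes A\to\wedge^2A$. If $A=\bigoplus\cO(a_i)$, then $D^2A=\bigoplus_{i\le j}\cO(a_i+a_j)$ in every characteristic.

\begin{Lem}\label{wedge}
Let $0\to A\to K\to F\to0$ be an exact sequence on $\PP$, with $A$ and $K$ locally free and $F$ reflexive.

(i) The natural sequence
\begin{equation}\label{wedge seq}
0\to D^2A\to A\otimes K\to\wedge^2K\to\wedge^2F\to0
\end{equation}
is exact.

(ii) If $F$ has rank 2, then $\wedge^2F\simeq\cI_Z(c_1(F))$, where $Z$ is a finite, possibly empty, subscheme of length $c_3(F)$.
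\end{Lem}

\begin{proof}
(i) Exactness at $\wedge^2K$ and at $\wedge^2F$ holds for any quotient, and the first map is injective because $A\otimes A\subset A\otimes K$. Near a point where $F$ is locally free we have $K\simeq A\oplus F$, so the whole sequence is exact there. Put $W=(A\otimes K)/D^2A$. The kernel of $W\to\wedge^2K$ thus has finite support. But $W$ has homological dimension at most 1, so it has depth at least 2 at every closed point. Hence this kernel is zero.

(ii) By (i), the sheaf $\wedge^2F$ has homological dimension at most 2, so it has no nonzero subsheaf with finite support. Exterior multiplication by $\det A$ gives a map $\wedge^2K\to\det K\otimes(\det A)^{-1}=\cO(c_1(F))$ which factors through $\wedge^2F$. The induced map $\wedge^2F\to\cO(c_1(F))$ is an isomorphism outside a finite set, hence it is injective. Its image is $\cI_Z(c_1(F))$, where $Z$ is the scheme defined by the maximal minors of $A\to K$. This scheme is empty or has the expected codimension 3. By the Thom--Porteous formula \cite[Theorem 14.4]{Fu}, its length is $c_3(K-A)=c_3(F)$.
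\end{proof}

The next proposition is the central step. It is valid in any rank.

\begin{Prop}\label{subquotient}
Let $F$ be a reflexive sheaf on $\PP$ with $H^1_*(F)=M_1\oplus\dots\oplus M_s$, where $s\ge1$. Then the module
\begin{equation}\label{def X}
X=\bigoplus_{i<j}\Tor_1^R(M_i,M_j)
\end{equation}
is a quotient of a submodule of $H^1_*(\wedge^2F)$.
\end{Prop}

\begin{proof}
Take the resolution \eqref{AKF}, and break \eqref{wedge seq} into the exact triples
$$0\to D^2A\to A\otimes K\to W\to0,\qquad 0\to W\to\wedge^2K\to\wedge^2F\to0.$$
As $D^2A$ is split, $H^2_*(D^2A)=0$, and so $H^1_*(A\otimes K)\to H^1_*(W)$ is surjective. The second triple then shows that
$$T:=\coker\big(H^1_*(A\otimes K)\to H^1_*(\wedge^2K)\big)$$
is a submodule of $H^1_*(\wedge^2F)$.

Next, we have
$$\wedge^2K=\bigoplus_i\wedge^2K_i\ \oplus\ \bigoplus_{i<j}K_i\otimes K_j.$$
Projecting to the second group of summands and applying Lemma \ref{tensor} to each of them, we obtain a surjection $\pi:H^1_*(\wedge^2K)\to X$. It remains to check that $\pi$ factors through $T$.

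Since $A$ is split, the image of $H^1_*(A\otimes K)$ in $H^1_*(\wedge^2K)$ is spanned by classes of the form $\sigma\wedge\xi$. Here $\sigma=(\sigma_1,\dots,\sigma_s)\in H^0_*(K)$ is the section given by a line summand of $A$, and $\xi=(\xi_1,\dots,\xi_s)\in H^1_*(K)$. The component of $\sigma\wedge\xi$ in $H^1_*(K_i\otimes K_j)$ is
$$\sigma_i\otimes\xi_j-\xi_i\otimes\sigma_j.$$
It lies in the image of the product map of Lemma \ref{tensor}. Thus $\pi(\sigma\wedge\xi)=0$, and $X$ is a quotient of $T$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Let $H^1_*(F)=M_1\oplus\dots\oplus M_s$ with all $M_i\ne0$. Since $c_3(F)\ge0$ by \cite[Proposition 2.6]{Ha80}, we may assume $s\ge2$. Let $Z$ be the scheme given by Lemmas \ref{resolution} and \ref{wedge}(ii), and let $X$ be the module \eqref{def X}. The module $H^1_*(\cI_Z)$ is a quotient of $H^0_*(\cO_Z)$. By Proposition \ref{subquotient}, some submodule $X'$ of $H^0_*(\cO_Z)(c_1(F))$ therefore maps onto $X$.

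Choose a nonzero linear form $\ell$ which vanishes at no point of $Z$. As a $\kk[\ell]$-module,
$$H^0_*(\cO_Z)\simeq\kk[\ell,\ell^{-1}]^{\oplus c_3(F)}.$$
Lift a homogeneous $\kk$-basis of $X$ to $X'$. These finitely many lifts generate a torsion free $\kk[\ell]$-module of rank at most $c_3(F)$, which is then free and maps onto $X$. So $X$ is generated over $\kk[\ell]$ by at most $c_3(F)$ elements.

On the other hand, by Lemma \ref{four} each of the $\binom s2$ summands of $X$ contributes at least 4 to $\dim X/\ell X$. Hence
$$c_3(F)\ge\dim X/\ell X\ge4\binom s2=2s(s-1).$$

Finally, let $E$ be a nonsplit rank 2 bundle. Then $c_3(E)=0$, which forces $s\le1$. Moreover $H^1_*(E)\ne0$, since otherwise $H^2_*(E)=0$ by Serre duality, and $E$ would be split.
\end{proof}

\begin{Cor}\label{cor bundles}
Let $E$ be a nonsplit rank 2 bundle on $\PP$, and let $p$ and $q$ be the least and the greatest degree in which $N=H^1_*(E)$ is nonzero.

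(i) For $p\le t<q$, the multiplication map $R_1\otimes N_t\to N_{t+1}$ is nonzero. In particular, $N_t\ne0$ for $p\le t\le q$.

(ii) If $N$ has length greater than one, then no minimal generator of $N$ is annihilated by $R_1$.
\end{Cor}

\begin{proof}
If the map in (i) vanishes, then $N=N_{\le t}\oplus N_{>t}$ as an $R$-module. A homogeneous minimal generator annihilated by $R_1$ spans a direct summand of length one. Both conclusions contradict Main Theorem \ref{MT1}.
\end{proof}

\begin{Cor}\label{cor curves}
Let $C\subset\PP$ be a locally Cohen--Macaulay curve of degree $d$ and arithmetic genus $p_a$ which is generically a local complete intersection. Assume that $\omega_C(m)$ has a section which generates it outside a finite set. If the Rao module of $C$ is a direct sum of $s$ nonzero modules, then
$$2s(s-1)\le2p_a-2+md.$$
In particular, if $\omega_C\simeq\cO_C(-m)$, then the Rao module of $C$ is zero or indecomposable.
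\end{Cor}

\begin{proof}
By \cite[Theorem 4.1]{Ha80}, the section defines an extension $0\to\cO\to F\to\cI_C(4-m)\to0$ in which $F$ is reflexive of rank 2 and $c_3(F)=2p_a-2+md$. Then $H^1_*(F)\simeq H^1_*(\cI_C)(4-m)$, and Main Theorem \ref{MT1} applies. If $\omega_C\simeq\cO_C(-m)$, then $2p_a-2+md=0$.
\end{proof}

\section{Double curves with prescribed submodules and quotients}\label{double}

From now on $\kk$ has characteristic zero. We will use three classical results.

\smallskip
(a) \emph{Bertini's theorem for degeneracy loci} \cite{Kl}. If $K$ is a bundle of rank $r\ge2$ on $\PP$ and $a\gg0$, then a general morphism $\cO(-a)^{\oplus(r-1)}\to K$ is injective, with cokernel $\cI_C(c)$ for some integer $c$ and some smooth, possibly empty, curve $C$.

\smallskip
(b) \emph{Ferrand's doubling} \cite{Fe}, \cite[Theorem 1.5]{Ha78}. Let $C\subset\PP$ be a smooth curve and $u:\cI_C/\cI_C^2\to\omega_C(m)$ a surjection such that the induced map $H^1(\cI_C(-m))\to H^1(\omega_C)$ is zero. Then the kernel of $\cI_C\to\omega_C(m)$ is the ideal sheaf of a local complete intersection curve $Y$ with $\omega_Y\simeq\cO_Y(-m)$. The condition on $u$ is automatic for $m>0$, because then $H^1(\cI_C(-m))=H^0(\cO_C(-m))=0$.

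\smallskip
(c) \emph{Serre's construction} \cite[Theorem 1.1]{Ha78}. For such a curve $Y$ there is an exact triple $0\to\cO\to E'\to\cI_Y(4-m)\to0$ in which $E'$ is a rank 2 bundle.

\begin{Prop}\label{ferrand}
Let $M$ be a nonzero $R$-module of finite length, and let $e\in\{0,-1\}$. There is a rank 2 bundle $E_1$ with $c_1(E_1)=e$ such that $H^1_*(E_1)$ has a submodule and a quotient which are shifts of $M$.
\end{Prop}

\begin{proof}
Choose integers $p\le q$ such that $M_t=0$ for $t\notin[p,q]$. Let $K_0$ be a syzygy bundle of $M$, and put $K=K_0\oplus\cO$ and $r=\rk K$. Take $a>q-p$ large enough for (a) to apply. We get an exact triple
\begin{equation}\label{bourbaki}
0\to A\to K\to\cI_C(c)\to0,\qquad A=\cO(-a)^{\oplus(r-1)}.
\end{equation}
It gives
\begin{equation}\label{rao C}
H^1_*(\cI_C)(c)\simeq M,
\end{equation}
and in particular $C$ is nonempty.

We first find a copy of $M$ in the cohomology of $\cI_C^2$. Since $C$ is a local complete intersection, $S^2\cI_C=\cI_C^2$. The symmetric square of \eqref{bourbaki} is thus the complex
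\begin{equation}\label{sym seq}
0\to\wedge^2A\to A\otimes K\to S^2K\to\cI_C^2(2c)\to0.
\end{equation}
It is exact outside $C$, and it is exact everywhere at all terms except possibly $A\otimes K$. The sheaf $W=(A\otimes K)/\wedge^2A$ has homological dimension at most 1, so it has no associated point of codimension at least 2. Hence $W\to S^2K$ is injective, and \eqref{sym seq} is exact.

For $t\le q$ we have $H^1(K(t-a))=M_{t-a}=0$, and also $H^2_*(\wedge^2A)=0$. So $H^1(W(t))=0$, and the map $H^1(S^2K(t))\to H^1(\cI_C^2(2c+t))$ is injective for $t\le q$. Now $K_0$ is a direct summand of $S^2K=S^2K_0\oplus K_0\oplus\cO$. We obtain an injection of $R$-modules
\begin{equation}\label{M in I2}
M=H^1_*(K_0)\hookrightarrow H^1_*(\cI_C^2)(2c).
\end{equation}

Next, for $m\gg0$ the rank 2 bundle $(\cI_C/\cI_C^2)^\vee\otimes\omega_C(m)$ on $C$ is globally generated, so it has a nowhere vanishing section. This section is a surjection $u:\cI_C/\cI_C^2\to\omega_C(m)$, whose kernel is the line bundle $L=\omega_C^{-2}(-4-m)$. Fix such an $m$ with $m>0$, $m\equiv e\pmod2$, and so large that
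$$H^0(L(2c+t))=0\quad\text{and}\quad H^1(\omega_C(m+c+t))=0\qquad\text{for }p\le t\le q.$$
The curve $Y$ given by (b) fits into the exact triples
$$0\to\cI_C^2\to\cI_Y\to L\to0,\qquad 0\to\cI_Y\to\cI_C\to\omega_C(m)\to0.$$
By the first triple, the composition of \eqref{M in I2} with the map to $H^1_*(\cI_Y)(2c)$ is still injective. By the second triple and \eqref{rao C}, the map $H^1_*(\cI_Y)(c)\to M$ is surjective.

Finally, the bundle $E'$ in (c) has $H^1_*(E')\simeq H^1_*(\cI_Y)(4-m)$ and $c_1(E')=4-m\equiv e\pmod2$. We take for $E_1$ the twist of $E'$ with first Chern class $e$.
\end{proof}

\section{Symplectic monads and stable bundles}\label{monads}

The bundles of Proposition \ref{ferrand} are unstable for large $m$. To obtain stable ones we use a monad whose outer terms are line bundles and whose middle term is symplectic of rank 4. With a split middle term, these are the monads of generalized null correlation bundles studied by Ein \cite{Ein}. With a symplectic instanton bundle in the middle, they were used by Almeida, Jardim, A.~Tikhomirov and S.~Tikhomirov \cite{AJTT} to construct moduli components. The next proposition describes their effect on the cohomology module.

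\begin{Prop}\label{stable}
Let $E_1$ be a rank 2 bundle on $\PP$ with $c_1(E_1)=e\in\{0,-1\}$. There exist a stable rank 2 bundle $E$ with $c_1(E)=e$ and an integer $b$ such that $H^1_*(E_1)$ is a quotient of $H^1_*(E)$ and a submodule of $H^1_*(E)(b)$.
\end{Prop}

\begin{proof}
The bundles $E_1$ and $\cO\oplus\cO(e)$ both have determinant $\cO(e)$. Hence
$$V=E_1\oplus\cO\oplus\cO(e)$$
carries a nondegenerate alternating form $\langle\ ,\ \rangle$ with values in $\cO(e)$. Let $a\gg0$, put $b=a+e$, and let $\sigma$ be a general section of $V(a)$. As $V(a)$ is globally generated of rank 4, the section $\sigma$ has no zeros. With $\tau=\langle\sigma,\ \rangle$ we get a monad
\begin{equation}\label{monad}
0\to\cO(-a)\xrightarrow{\sigma}V\xrightarrow{\tau}\cO(b)\to0.
\end{equation}
Its cohomology $E$ is a rank 2 bundle with $c_1(E)=2e+a-b=e$. Put $G=\ker\tau$. The exact triple $0\to\cO(-a)\to G\to E\to0$ shows that
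$$H^0(E)=H^0(G),\qquad H^1_*(E)=H^1_*(G).$$

\emph{Stability.} We must show that $\tau$ is injective on $H^0(V)$. There are finitely many distinct points $z_i$ and linear forms $\lambda_i$ on the fibers of $V$ at $z_i$ such that the map $v\mapsto(\lambda_i(v(z_i)))_i$ is injective on $H^0(V)$. Indeed, as long as this map has a nonzero section in its kernel, we can add a new point and a linear form which detects that section. For $a\gg0$, sections of $V(a)$ take arbitrary values at the points $z_i$. Thus, after trivializing $\cO(b)$ at these points, some $\sigma$ has $\tau(z_i)=\lambda_i$ for all $i$, and for this $\sigma$ the map $\tau$ is injective on $H^0(V)$. Injectivity is an open condition, so it holds for general $\sigma$. Hence $H^0(E)=0$.

\emph{The quotient.} The triple $0\to G\to V\to\cO(b)\to0$ gives a surjection $H^1_*(G)\to H^1_*(V)=H^1_*(E_1)$.

\emph{The submodule.} The Koszul complex of the surjection $\tau$ gives an exact sequence
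$$0\to(\wedge^4V)(-2b)\to(\wedge^3V)(-b)\to\wedge^2V\to G(b)\to0.$$
Let $W$ be the kernel of the last map. There are only finitely many $t$ with $H^1(E_1(t))\ne0$, and for $a\gg0$ we have $H^1((\wedge^3V)(t-b))=0$ for all of them. Since $\wedge^4V$ is a line bundle, it follows that $H^1(W(t))=0$ for these $t$. Therefore $H^1((\wedge^2V)(t))\to H^1(G(b+t))$ is injective for these $t$. As $E_1=E_1\otimes\cO$ is a direct summand of $\wedge^2V$, the composition
$$H^1_*(E_1)\to H^1_*(\wedge^2V)\to H^1_*(G)(b)$$
is an injection of $R$-modules.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
We may assume $M\ne0$. Apply Proposition \ref{stable} to the bundle $E_1$ of Proposition \ref{ferrand}, and compose the two injections and the two surjections.
\end{proof}

The two main theorems are summarized in Table \ref{table}, in which modules are considered up to shift.

\begin{table}[ht]
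\centering
\caption{Nonzero modules of finite length occurring in $H^1_*(E)$, for stable rank 2 bundles $E$ on $\PP$}\label{table}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Occurring as} & \textbf{Modules} & \textbf{Characteristic}\\ \hline
a submodule & all & zero\\ \hline
a quotient & all & zero\\ \hline
a proper direct summand & none, even for unstable $E$ & any\\ \hline
\end{tabular}
\end{table}

\textbf{Remark.} For a vector bundle $E$ of any rank on $\PP$, Proposition \ref{subquotient} and Lemma \ref{four} show that, if $H^1_*(E)$ is a direct sum of $s$ nonzero modules, then $H^1_*(\wedge^2E)$ has length at least $2s(s-1)$. We do not know whether the bound of Main Theorem \ref{MT1} is attained by a reflexive sheaf for any $s\ge2$.

\begin{thebibliography}{99}

\bibitem{AJTT} C. Almeida, M. Jardim, A. Tikhomirov, S. Tikhomirov, \emph{New moduli components of rank 2 bundles on projective space}, Sb. Math. 212 (2021).

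\bibitem{Au} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. 5 (1961).

\bibitem{Bu} A. Buraggina, \emph{The intermediate cohomology module of a rank 2 vector bundle on $\PP$ is connected}, Comm. Algebra 27 (1999).

\bibitem{De} W. Decker, \emph{Monads and cohomology modules of rank 2 vector bundles}, Compositio Math. 76 (1990).

\bibitem{Ein} L. Ein, \emph{Generalized null correlation bundles}, Nagoya Math. J. 111 (1988).

\bibitem{EF} Ph. Ellia, M. Fiorentini, \emph{Quelques remarques sur les courbes arithm\'etiquement Buchsbaum de l'espace projectif}, Ann. Univ. Ferrara 33 (1987).

\bibitem{Fe} D. Ferrand, \emph{Courbes gauches et fibr\'es de rang 2}, C. R. Acad. Sci. Paris S\'er. A 281 (1975).

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Ha78} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\PP$}, Math. Ann. 238 (1978).

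\bibitem{Ha80} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980).

\bibitem{Ho} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964).

\bibitem{HW} C. Huneke, R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. 81 (1997).

\bibitem{Kl} S. L. Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES 36 (1969).

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{KPR} N. Mohan Kumar, C. Peterson, A. P. Rao, \emph{Monads on projective spaces}, Manuscripta Math. 112 (2003).

\bibitem{Rao79} A. P. Rao, \emph{Liaison among curves in $\PP$}, Invent. Math. 50 (1979).

\bibitem{Rao84} A. P. Rao, \emph{A note on cohomology modules of rank two bundles}, J. Algebra 86 (1984).

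\end{thebibliography}

\end{document}
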